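\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Sharp conditions for the validity of confidence intervals for post-model-selection predictors in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{BLP} proved that their PoSI intervals for post-model-selection predictors asymptotically cover the design-independent target when the number $p$ of regressors is fixed. We determine how fast $p$ may grow with the sample size $n$. Consider the model selectors whose residual sum of squares exceeds that of the full model by $O(\lambda p\sigma^2)$; examples are AIC ($\lambda=2$) and BIC ($\lambda=\log n$). The intervals are valid for all these selectors and all Gaussian designs if and only if $\lambda p^{5/2}=o(n)$. The necessary and sufficient condition becomes $\lambda p^2\log p=o(n)$ for uncorrelated regressors, $\lambda p^2=o(n)$ for intervals enlarged by a fixed factor, and $\lambda p=o(n)$ for the Scheff\'e intervals. Sufficiency does not require a Gaussian design.

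\medskip

{\footnotesize \textsc{Mathematics Subject Classification:} 62F25, 62J05.}
\end{abstract}

\section{Introduction and overview}

A confidence interval computed as if a selected model had been fixed in advance can have coverage probability far below its nominal level; see \cite{LP05}. The PoSI intervals of \cite{Berk} avoid this by covering a model-dependent target simultaneously over all submodels. \cite{BLP}, abbreviated BLP below, developed such intervals for predictors. Their intervals are calibrated for a target that depends on the realized design matrix. For out-of-sample prediction the relevant quantity is instead the best linear predictor in the population that uses the selected regressors. It is called the design-independent target.

The main result of BLP, Theorem 3.6, says that the PoSI intervals cover this target as well, asymptotically and conditionally on the design, if the selector does not discard large coefficients. The number $p$ of regressors is fixed there. Their Theorem D.6 allows $p\to\infty$, but it assumes a known error variance, enlarges the interval by a factor $1+\delta$, and imposes a high-level condition on the distance between the two targets. It gives no growth rate for $p$. [Numbers refer to the December 2016 version of BLP.]

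In this paper we find the exact range in which the conclusion of Theorem 3.6 holds. We consider selectors whose residual sum of squares exceeds that of the full model by $O(\lambda_n p\sigma^2)$, where $\lambda_n\geq1$. Let $K_1\leq\dots\leq K_5$ be the constants of BLP that govern the length of the interval, $K_1$ being the PoSI constant and $K_5$ the Scheff\'e constant. Let $\Sigma$ be the second moment matrix of the regressors. Theorems \ref{th:suff} and \ref{th:nec} show that the following conditions are necessary and sufficient for validity over this class of selectors.

\begin{center}
\begin{tabular}{l|l|l}
Constant & $\Sigma$ & Condition \\ \hline
$K_1$ & arbitrary & $\lambda_n p^{5/2}=o(n)$ \\
$K_1$ & diagonal & $\lambda_n p^{2}\log p=o(n)$ \\
$(1+\delta)K_1$ & arbitrary & $\lambda_n p^{2}=o(n)$ \\
$(1+\delta)K_3$, $(1+\delta)K_4$, $K_5$ & arbitrary & $\lambda_n p=o(n)$
\end{tabular}
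\end{center}

For fixed $p$ each condition reduces to the condition on the selector in Theorem 3.6 of BLP. The variance is estimated throughout, and its degrees of freedom need not diverge. The third condition is also necessary for AIC and BIC themselves, if validity is required for every $\delta>0$ (Proposition \ref{prop:aic}). For use outside these ranges we give a widened interval that is valid in finite samples for every selector, given a bound on the discrepancy between $X'X$ and $\Sigma$ (Proposition \ref{prop:finite}).

The exponent $5/2$ arises as follows. The two targets differ by at most order $p\sqrt{\lambda_n/n}$ standard errors. By a theorem of \cite{Ball}, the maximum that defines $K_1$ has density at most $4p^{1/4}$, so a shift of size $o(p^{-1/4})$ is harmless. \cite{Nazarov} showed, using random polytopes, that the order in Ball's theorem is attained. The PoSI maximum, however, runs over $2^p$ directions that all come from one matrix, and these cannot be chosen freely. Our main construction is a design for which all these directions collapse onto a family resembling Nazarov's, plus two further directions. We also show that for orthogonal regressors the maximum fluctuates on a scale of at least $(\log p)^{-1/2}$.

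Several later papers treat population targets with other intervals. \cite{BPS} give a general theory for a fixed number of models. \cite{RWG} use sample splitting. \cite{KBBC} and \cite{KBBCGZ} construct simultaneous confidence sets in growing dimension without assuming a linear model, and \cite{CKR} treat a single model with $p$ beyond $\sqrt n$. These methods account for the randomness of the design in the critical value, and their guarantees for population targets are unconditional. They do not tell us when the fixed-design PoSI intervals remain valid. Closest in technique is \cite{KBBC}, who combine a deterministic perturbation bound for least squares with Gaussian anti-concentration for convex sets; Proposition \ref{prop:finite}(a) follows the same pattern. \cite{BBN} study the size of the PoSI constant for nearly orthogonal designs. We are not aware of earlier necessary conditions for the present problem.

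Section \ref{sec:suff} describes the framework and gives the coverage results. Section \ref{sec:nec} shows that their rate conditions are necessary. Section \ref{sec:concl} concludes. All proofs are in Appendices \ref{app:suff} and \ref{app:nec}.

\section{Confidence intervals for the design-independent target}\label{sec:suff}

\subsection{The framework}

Let $Y=X\beta+U$, where $\beta\in\mathbb R^p$ and where $U\sim N(0,\sigma^2I_n)$ is independent of the random $n\times p$ matrix $X$. We assume that $2\leq p\leq n$, that $X$ has rank $p$ almost surely, and that its rows have a common distribution with positive definite second moment matrix $\Sigma$. Given $X$, the estimator $\hat\sigma^2$ is independent of $P_XY$ and distributed as $\sigma^2\chi^2_r/r$. Here $P_X$ is the projection on the column space of $X$, and $1\leq r\leq\infty$, with $\hat\sigma=\sigma$ if $r=\infty$. All of $p$, $r$, $\Sigma$ and the distribution of the rows may depend on $n$.

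For $M\subseteq\{1,\dots,p\}$, square brackets extract the corresponding columns, components or submatrix, and $P_M$ is the projection on the column space of $X[M]$. For $x_0\in\mathbb R^p$ put
\begin{gather*}
\hat\beta_M=(X[M]'X[M])^{-1}X[M]'Y,\qquad
\beta_M^{(\star)}=(\Sigma[M,M])^{-1}(\Sigma\beta)[M],\\
s_M=X[M](X[M]'X[M])^{-1}x_0[M],\qquad \bar s_M=s_M/\|s_M\|.
\end{gather*}
These are zero if $M=\varnothing$, and $\bar s_M=0$ if $s_M=0$. A selector is a measurable map $\hat M=\hat M(X,Y,\hat\sigma^2)$ into the subsets of $\{1,\dots,p\}$. The design-independent target is $x_0'[\hat M]\beta_{\hat M}^{(\star)}$, and the intervals are
\[
CI(K)=x_0'[\hat M]\hat\beta_{\hat M}\pm K\|s_{\hat M}\|\hat\sigma .
\]

Fix $\alpha\in(0,1)$. The constants of BLP are computed conditionally on $X$. The constant $K_1$ is the $(1-\alpha)$-quantile of $\max_M|\bar s_M'U|/\hat\sigma$, and $K_5$ is that of $\|P_XU\|/\hat\sigma$. On the event $\hat M=M$, the constant $K_2$ is the supremum of $K_1$ over the components of $x_0$ outside $M$, and $K_3$ is the smallest $K\geq0$ with $\mathbb E\,\psi_M(K\hat\sigma/\|P_XU\|)\leq\alpha$, where
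\begin{equation}\label{eq:psi}
\psi_M(t)=\min\Big[1,\ \Pr\Big(\max_{M'\subseteq M}|\bar s_{M'}'V|>t\Big)+(2^p-2^{|M|})\Pr(B_p>t^2)\Big].
\end{equation}
Here $V$ is uniform on the unit sphere of the column space of $X$, and $B_p\sim Beta(1/2,(p-1)/2)$. The value of $K_3$ for $M=\varnothing$ is $K_4$. By Proposition 2.3 of BLP, $K_1\leq K_2\leq K_3\leq K_4\leq K_5$.

We call $CI(K)$ \emph{asymptotically valid} if it satisfies the conclusion of Theorem 3.6 of BLP:
\begin{equation}\label{eq:valid}
\inf_{x_0\in\mathbb R^p,\,\beta\in\mathbb R^p,\,\sigma>0}
P_{n,\beta,\sigma}\big(x_0'[\hat M]\beta_{\hat M}^{(\star)}\in CI(K)\,\big|\,X\big)\geq1-\alpha+o_p(1).
\end{equation}
[Convergence of non-measurable quantities is understood in outer probability.]

\subsection{Coverage in finite samples}

Two quantities control the coverage probability. The first is
\[
D_M=\|(P_X-P_M)Y\|,
\]
whose square is the increase in the residual sum of squares from the full model to $M$. The second is
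\[
\eta=\eta(X)=\frac{\kappa-1}{2\sqrt\kappa},
\]
where $\kappa$ is the ratio of the largest to the smallest eigenvalue of $\Sigma^{-1}X'X$.

\begin{prop}\label{prop:finite}
Let $\hat M$, $x_0$, $\beta$ and $\sigma$ be arbitrary.

(a) For every $\ell\geq0$, the conditional probability given $X$ that $CI(K_1)$ covers $x_0'[\hat M]\beta_{\hat M}^{(\star)}$ is at least
\[
1-\alpha-4p^{1/4}\eta\,\ell-P_{n,\beta,\sigma}\big(\|(I_n-P_{\hat M})X\beta\|>\ell\sigma\,\big|\,X\big).
\]

(b) Let $0<\gamma<\alpha$ and $\bar\eta\geq0$. Compute $K_1$ at level $1-\alpha+\gamma$ and $K_5$ at level $1-\gamma$, and set
\begin{equation}\label{eq:wide}
K^+=K_1+\bar\eta\,(K_5+D_{\hat M}/\hat\sigma).
\end{equation}
For every $X$ with $\eta(X)\leq\bar\eta$, the interval $CI(K^+)$ covers $x_0'[\hat M]\beta_{\hat M}^{(\star)}$ with conditional probability at least $1-\alpha$.
\end{prop}

We speak of a \emph{Gaussian design} if the rows of $X$ are independent $N(0,\Sigma)$. In that case, by Theorem II.13 of \cite{DS}, the singular values of $X\Sigma^{-1/2}$ lie in $\sqrt n\pm(\sqrt p+t)$ with probability at least $1-2e^{-t^2/2}$. On this event
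\begin{equation}\label{eq:DS}
\eta\leq 2w/(1-w^2),\qquad\text{provided } w=(\sqrt p+t)/\sqrt n<1.
\end{equation}
This gives a choice of $\bar\eta$ that does not involve $\Sigma$.

\subsection{Coverage in growing dimension}

We use the following versions of Conditions 3.3 and 3.4 of BLP. Let $\lambda_n\geq1$ be a non-random sequence.

\begin{cond}\label{cond:sel}
For every sequence $C_n\to\infty$,
\[
\sup_{\beta\in\mathbb R^p,\,\sigma>0}P_{n,\beta,\sigma}\big(D_{\hat M}^2>C_n\lambda_np\,\sigma^2\,\big|\,X\big)\to0\quad\text{in probability.}
\]
\end{cond}

\begin{cond}\label{cond:X}
$\eta(X)=O_p(\sqrt{p/n})$.
\end{cond}

Condition \ref{cond:X} places no restriction on the eigenvalues of $\Sigma$. By \eqref{eq:DS} it holds for every Gaussian design with $\limsup p/n<1$. It also holds if $p=o(n)$ and the rows of $X\Sigma^{-1/2}$ are independent and uniformly sub-Gaussian; see Theorem 5.39 in \cite{Ver}.

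\begin{rem}\label{rem:ex}\normalfont\emph{(Examples of selectors)}
(i) Let $p<n$ and let $\hat M$ minimize
\begin{equation}\label{eq:gic}
n\log\|Y-P_MY\|^2+\lambda_n|M|.
\end{equation}
This is AIC for $\lambda_n=2$ and BIC for $\lambda_n=\log n$. Comparison with the full model gives $D_{\hat M}^2\leq\|U\|^2(e^{\lambda_np/n}-1)$. Hence Condition \ref{cond:sel} holds if $\lambda_np=O(n)$. The same applies to backward elimination based on \eqref{eq:gic}.

(ii) Let $\hat M$ be the support of the minimizer $b$ of $\frac12\|Y-Xb\|^2+\hat\sigma\sqrt{n\lambda_n}\|b\|_1$. Then $\|X'(Y-Xb)\|^2\leq n\lambda_np\,\hat\sigma^2$ and $D_{\hat M}\leq\|P_X(Y-Xb)\|$. So the LASSO satisfies Condition \ref{cond:sel} if the smallest eigenvalue of $X'X/n$ is bounded away from zero with probability tending to one.
\end{rem}

\begin{theo}\label{th:suff}
Suppose that Conditions \ref{cond:sel} and \ref{cond:X} hold, and let $\delta>0$ be fixed.

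(a) If $\lambda_np^{5/2}=o(n)$, then $CI(K_1)$ is asymptotically valid.

(b) If $\Sigma$ is diagonal and $\lambda_np^2\log p=o(n)$, then $CI(K_1)$ is asymptotically valid.

(c) If $\lambda_np^2=o(n)$, then $CI((1+\delta)K_1)$ is asymptotically valid.

(d) If $\lambda_np=o(n)$, then $CI((1+\delta)K_3)$, $CI((1+\delta)K_4)$ and $CI(K_5)$ are asymptotically valid.

In (a)--(c) one may replace $K_1$ by any of $K_2,\dots,K_5$.
\end{theo}

Thus the unmodified PoSI interval is valid after AIC if $p=o(n^{2/5})$, and after BIC if $p=o((n/\log n)^{2/5})$, whatever $\Sigma$ is.

\begin{rem}\label{rem:fixed}\normalfont\emph{(Comparison with the result for fixed $p$)}
(i) Let $p$ and $\Sigma$ be fixed. Condition 3.4 of BLP, namely $X'X/n-\Sigma=O_p(n^{-1/2})$, implies Condition \ref{cond:X}. Their Condition 3.3 says that $\|\beta[\hat M^c]\|/\sigma\to0$ in conditional probability, uniformly in $\beta$ and $\sigma$. Now $D_M$ is within $\|P_XU\|$ of $\|(I_n-P_M)X\beta\|$, which is of exact order $\sqrt n\|\beta[M^c]\|$. Their condition therefore holds if and only if Condition \ref{cond:sel} holds for some $\lambda_n=o(n)$. So Theorem \ref{th:suff}(a) contains their Theorem 3.6(a), and shows that the assumption $r\to\infty$ made there is not needed.

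(ii) Theorem \ref{th:suff}(a) remains true if the interval uses another estimator $\tilde\sigma$ and constants computed with $r^*$ degrees of freedom. It suffices that $r^*/p\to\infty$ and that $\sup_{\beta,\sigma}P_{n,\beta,\sigma}(\sqrt p\,|\tilde\sigma/\sigma-1|>\epsilon\,|\,X)\to0$ in probability for every $\epsilon>0$. For fixed $p$ this is their Theorem 3.6(b).

(iii) If Condition \ref{cond:X} is replaced by $\eta=O_p(\eta_n)$, the proof gives Theorem \ref{th:suff} with $p/\eta_n^2$ in place of $n$. For fixed $p$ and AIC it is thus enough that $X'X/n\to\Sigma$ in probability.
\end{rem}

\section{Necessity of the rate conditions}\label{sec:nec}

In this section the design is Gaussian, $p<n$, and $\limsup p/n<1$, so that Condition \ref{cond:X} holds. We take $\hat\sigma^2=\|Y-P_XY\|^2/(n-p)$ and $r=n-p$.

\subsection{The class of selectors}

\begin{theo}\label{th:nec}
Let the sequences $p\geq2$ and $\lambda_n\geq1$ violate the rate condition in one of the parts (a)--(d) of Theorem \ref{th:suff}. Let $K$ be a constant named in that part, with any fixed $\delta>0$, and let $\epsilon>0$. Then there are matrices $\Sigma$, non-random vectors $x_0$ and $\beta$, a number $B<\infty$, and selectors satisfying $D_{\hat M}^2\leq B\lambda_np\,\hat\sigma^2$ for all data, such that
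\[
\liminf_{n\to\infty}P_{n,\beta,1}\big(x_0'[\hat M]\beta_{\hat M}^{(\star)}\in CI(K)\big)\leq\epsilon .
\]
For parts (b)--(d) one can take $\Sigma=I_p$.
\end{theo}

These selectors satisfy Condition \ref{cond:sel}, so each rate condition in Theorem \ref{th:suff} is necessary. Coverage fails even unconditionally. The selectors maximize a $t$-statistic among the models that fit well enough; this is a form of the significance hunting discussed by \cite{Berk}.

\begin{rem}\label{rem:nec}\normalfont
(i) For $\Sigma=I_p$ and $p=o(n)$, the direct analogue of Condition 3.3 of BLP is that $\|\beta[\hat M^c]\|/\sigma\to0$ uniformly. This is Condition \ref{cond:sel} for some $\lambda_n$ with $\lambda_np=o(n)$. It is sufficient for the intervals in Theorem \ref{th:suff}(d). It is not sufficient for $CI(K_1)$ once $p\to\infty$, however slowly: apply Theorem \ref{th:nec} with $\lambda_n=\max(1,np^{-3/2})$.

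(ii) The order $\sqrt{p/n}$ of $\bar\eta$ in \eqref{eq:wide} cannot be reduced. If $p\to\infty$, $\gamma$ is fixed, and $\bar\eta=o(\sqrt{p/n})$, then the minimal coverage probability of $CI(K^+)$ tends to zero for $\Sigma=I_p$ and some selector.
\end{rem}

\subsection{AIC and BIC}

For the enlarged interval the threshold is already attained by the standard selectors.

\begin{prop}\label{prop:aic}
Let $p\to\infty$, $\lambda_n\geq2$ and $\lambda_np=o(n)$, and let $\hat M$ minimize \eqref{eq:gic}. Then $CI((1+\delta)K_1)$ is asymptotically valid for every $\delta>0$ and every sequence $\Sigma$ if and only if $\lambda_np^2=o(n)$. If $\lambda_np^2/n\to\infty$, then for every $\delta>0$ there is a sequence $\Sigma$ for which the infimum in \eqref{eq:valid} tends to zero in probability.
\end{prop}

The exact range is therefore $p=o(\sqrt n)$ for AIC and $p=o(\sqrt{n/\log n})$ for BIC. In contrast to Theorem \ref{th:nec}, the unfavorable $x_0$ and $\beta$ here depend on $X$, as \eqref{eq:valid} permits.

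\section{Conclusion}\label{sec:concl}

We have given necessary and sufficient rate conditions under which PoSI intervals cover the design-independent target, for the class of selectors defined by Condition \ref{cond:sel}. Enlarging the shortest interval by an arbitrarily small fixed factor changes the condition from $\lambda_np^{5/2}=o(n)$ to $\lambda_np^2=o(n)$. The longer intervals need only $\lambda_np=o(n)$.

Some narrower questions are not settled here. The matrix $\Sigma$ that shows the necessity of the exponent $5/2$ is nearly singular, and the selector used with it is neither AIC nor BIC. For $CI(K_1)$ we therefore do not decide whether the exponent can be lowered towards $2$ for well-conditioned non-diagonal $\Sigma$, or for AIC and BIC alone. For $K_2$, and for $K_3$ and $K_4$ without enlargement, our necessary and sufficient conditions do not match.

\appendix

\section{Appendix: Proofs for Section \ref{sec:suff}}\label{app:suff}

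The following notation is used in both appendices. Write $\Sigma=\Gamma'\Gamma$ with $\Gamma$ square, and set
\[
G=X\Gamma^{-1},\qquad \theta=\Gamma\beta,\qquad a=(\Gamma')^{-1}x_0,\qquad A=(G'G)^{1/2},\qquad Q=GA^{-1}.
\]
Let $V_M$ be the column space of $\Gamma[M]$ and $\Pi_M$ the projection on it. Then $\Gamma[M]\beta_M^{(\star)}=\Pi_M\theta$, so the target in model $M$ is $a'\Pi_M\theta$. Put $u_M=\Pi_Ma/\|\Pi_Ma\|$, with $u_M=0$ if $\Pi_Ma=0$; the latter happens exactly when $s_M=0$. The columns of $Q$ are orthonormal. Hence $z=Q'U/\sigma\sim N(0,I_p)$, $S=\hat\sigma/\sigma$ and $X$ are independent, and $\|z\|=\|P_XU\|/\sigma$. Define
\[
F=\max_M|\bar s_M'U|/\sigma=\max_M|(Q'\bar s_M)'z|,\qquad F^\star=\max_M|u_M'z|.
\]
The distribution of $F^\star$ depends only on $(\Gamma,a)$. We write $\mathbb R^M$ for the space of vectors that vanish outside $M$.

\begin{lem}\label{lem:det}
For every $M$ we have $\|Q'\bar s_M-u_M\|\leq2\eta$, and hence $|F-F^\star|\leq2\eta\|z\|$. Furthermore,
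\begin{equation}\label{eq:basic}
|x_0'[M](\hat\beta_M-\beta_M^{(\star)})|\leq\sigma\|s_M\|(F+R_M),
\end{equation}
where
\begin{equation}\label{eq:R}
R_M=\eta\,\|(I_n-P_M)X\beta\|/\sigma\leq\eta\,(D_M/\sigma+\|z\|).
\end{equation}
\end{lem}

\textbf{Proof:} The matrix $A^2$ has condition number $\kappa$. Define $\vartheta\in[0,\pi/2)$ by $\sin\vartheta=(\kappa-1)/(\kappa+1)$, so that $\tan\vartheta=\eta$. We use two inequalities from Section 7.4 of \cite{HJ}. Kantorovich's inequality says that a positive definite matrix with condition number at most $\kappa$ turns each non-zero vector by an angle of at most $\vartheta$. Wielandt's inequality says that $|v'A^2w|\leq\sin\vartheta\,\|Av\|\|Aw\|$ whenever $v'w=0$.

We may assume $s_M\neq0$. Write $s_M=Gv$ with $v\in V_M$. Then $Q's_M=Av$, and the identity $X[M]'s_M=x_0[M]$ gives $\Pi_MA^2v=\Pi_Ma$. Both $Av$ and $A^2v$ make an angle of at most $\vartheta$ with $v$. So does $\Pi_MA^2v$, because $v\in V_M$. The angle between $Q'\bar s_M$ and $u_M$ is therefore at most $2\vartheta\leq2\eta$.

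Next let $w=\theta-\Pi_M\theta$. The difference on the left of \eqref{eq:basic} equals $s_M'U+s_M'Gw$. Since $w$ is orthogonal to $V_M$, Wielandt's inequality gives $\|P_MGw\|\leq\sin\vartheta\,\|Gw\|$. Consequently
\[
\|P_MGw\|\leq\tan\vartheta\,\|(I_n-P_M)Gw\|=\eta\,\|(I_n-P_M)X\beta\|,
\]
which proves \eqref{eq:basic}. Finally, $(I_n-P_M)X\beta=(P_X-P_M)(Y-U)$ gives \eqref{eq:R}. $\blacksquare$

\begin{lem}\label{lem:dens}
For unit vectors $v_1,\dots,v_L\in\mathbb R^p$, the variable $\max_l|v_l'z|$ has a density $f$ with $f(t)\leq\min(4p^{1/4},t+1)$ for $t>0$.
\end{lem}

\textbf{Proof:} The gradient of the maximum has norm one almost everywhere. By the coarea formula, $f(t)$ is the integral of the standard normal density over the boundary of $\{x:\max_l|v_l'x|\leq t\}$. \cite{Ball} proved that this integral is at most $4p^{1/4}$ for every convex set in $\mathbb R^p$.

The second bound uses an argument of \cite{Nazarov}. Sweep each facet to infinity along its outer normal. The resulting sets have disjoint interiors. Each has Gaussian measure equal to $(1-\Phi(t))/\phi(t)$ times the contribution of its facet to $f(t)$, where $\phi$ and $\Phi$ are the standard normal density and distribution function. Hence $f(t)\leq\phi(t)/(1-\Phi(t))\leq t+1$. $\blacksquare$

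\medskip

The next proof bounds a probability by slightly rescaling coordinates. A related device is used for lower bounds on fluctuations by \cite{Chat}.

\begin{lem}\label{lem:orth}
Let $\Gamma$ be diagonal, and let $\epsilon=\epsilon_p>0$ satisfy $\epsilon\sqrt{\log p}\to0$ as $p\to\infty$. Then
\[
\sup_{a\neq0}\ \sup_{t\in\mathbb R}\ \Pr(t<F^\star\leq t+\epsilon)\to0.
\]
\end{lem}

\textbf{Proof:} Lemma \ref{lem:dens} covers $t\leq32\sqrt{\log p}$, so let $t>32\sqrt{\log p}$ and put $m=\lceil256t^2\rceil$. Here $V_M=\mathbb R^M$. By symmetry we may assume $a_1\geq\dots\geq a_p\geq0$, and we set $a_j=0$ for $j>p$.

\emph{Step 1: reduction to geometric decay.} Suppose that $a_{j+m}>a_j/2$ for some $j$, and let $I=\{j+1,\dots,j+m\}$. Splitting $I$ according to the signs of the $z_i$ gives
\[
F^\star\geq\frac{\sum_{i\in I}a_i|z_i|}{2\|a[I]\|}\geq\frac1{4\sqrt m}\sum_{i\in I}|z_i|.
\]
This exceeds $\sqrt m/8\geq2t$ with probability $1-O(1/m)$, and the claim follows. We may thus assume that $a_{j+m}\leq a_j/2$ for all $j$.

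\emph{Step 2: localization.} For $M$ with $a[M]\neq0$, let $j(M)\leq p+1$ be the first index $j$ with $a_j\leq d\|a[M]\|/\sqrt m$, where $d\geq1$ is an absolute constant chosen below. Let $H(M)=\{j\in M:j<j(M)\}$. Divide the indices to the left of $j(M)$ into blocks of length $m$, numbered $l=0,1,\dots$ from right to left. In block $l$ we have $a_j>2^ld\|a[M]\|/\sqrt m$, so at most $m4^{-l}d^{-2}$ of its indices belong to $M$. For $0<x\leq1$,
\[
\sum_{i\leq xm}\binom mi\leq(e/x)^{xm}\leq e^{2m\sqrt x}.
\]
Hence there are at most $(p+1)e^{4m/d}$ different sets $H(M)$, each with at most $2m/d^2$ elements. For a fixed set $H$, Markov's inequality gives $\Pr(\|z[H]\|>t/8)\leq2^{|H|/2}e^{-t^2/256}$. If $d$ is large enough, then $\|z[H(M)]\|\leq t/8$ for all $M$, except with probability at most $(p+1)e^{-t^2/512}\leq(p+1)/p^2$.

By Gaussian concentration and a union bound, with probability tending to one we also have
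\begin{equation}\label{eq:int}
\|z[I]\|\leq\sqrt{|I|}+3\sqrt{\log p}\quad\text{for every interval } I\subseteq\{1,\dots,p\}.
\end{equation}
The right-hand side is at most $2\sqrt m$ if $|I|\leq m$. The components of $u_M$ with index at least $j(M)+lm$ are at most $2^{-l}d/\sqrt m$. So \eqref{eq:int} implies
\[
\sum_{j\geq j(M)+hm}|u_{M,j}z_j|\leq2^{2-h}d\sqrt m\leq t/8
\]
for a sufficiently large absolute constant $h\in\mathbb N$. For $i\geq0$ let $W_i=\{ihm+1,\dots,(i+2)hm\}\cap\{1,\dots,p\}$. We have shown that, with probability tending to one uniformly in $a$ and $t$, each $M$ has an $i$ with $\sum_{j\notin W_i}|u_{M,j}z_j|\leq t/4$.

Let $E_i$ be the set of all $z\in\mathbb R^p$ that satisfy \eqref{eq:int} and $F^\star(z)\leq t+\epsilon$, and for which some $u\in\{\pm u_M\}$ has $u'z>t$ and $\sum_{j\notin W_i}|u_jz_j|\leq t/4$. It remains to show that $\sum_i\Pr(E_i)\to0$.

\emph{Step 3: disjoint copies of the sets $E_i$.} Let $T_{i,s}$ multiply the coordinates in $W_i$ by $e^s$. Let $s$ range over $2k\epsilon/t$ with $k=1,\dots,J$, where $J=\lfloor1/(2\epsilon\sqrt{\log p})\rfloor$. We claim that the sets $T_{i,s}E_i$ with $i$ of a given parity are pairwise disjoint.

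Suppose that $T_{i,s}z=T_{\tilde\imath,\tilde s}\tilde z$ with $z\in E_i$, $\tilde z\in E_{\tilde\imath}$, $s\geq\tilde s$ and $(i,s)\neq(\tilde\imath,\tilde s)$. Take $u$ as in the definition of $z\in E_i$, so that $\sum_{j\in W_i}u_jz_j>3t/4$. If $i=\tilde\imath$, then
\[
u'\tilde z>t+(e^{s-\tilde s}-1)\,3t/4>t+\epsilon.
\]
If $i\neq\tilde\imath$, then $W_i$ and $W_{\tilde\imath}$ are disjoint, and
\[
u'\tilde z>t+(e^s-1)\,3t/4-(1-e^{-\tilde s})\,t/4\geq t+st/2\geq t+\epsilon.
\]
Both contradict $F^\star(\tilde z)\leq t+\epsilon$, which proves the claim.

A change of variables gives
\[
\Pr(T_{i,s}E_i)=\mathbb E\Big[\boldsymbol 1(z\in E_i)\exp\big(s|W_i|-\tfrac12(e^{2s}-1)\|z[W_i]\|^2\big)\Big].
\]
With $C$ denoting absolute constants, we have $|W_i|\leq Ct^2$ and, by \eqref{eq:int}, $\|z[W_i]\|^2\leq|W_i|+Ct\sqrt{\log p}$. Since $s\leq1/(t\sqrt{\log p})$, the exponent is at least $-C(st\sqrt{\log p}+s^2t^2)\geq-C$. Summing over $i$ and $s$ for each parity yields $\sum_i\Pr(E_i)\leq2e^C/J\to0$. $\blacksquare$

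\medskip

\textbf{Proof of Proposition \ref{prop:finite}:} The case $x_0=0$ is trivial. Otherwise $\Pr(F\leq K_1S\,|\,X)=1-\alpha$. Conditioning on $S$ and applying Lemma \ref{lem:dens} gives, for $\epsilon\geq0$,
\begin{equation}\label{eq:shift}
\Pr(F+\epsilon\leq K_1S\,|\,X)\geq1-\alpha-4p^{1/4}\epsilon.
\end{equation}
Part (a) follows from \eqref{eq:basic} and \eqref{eq:shift} with $\epsilon=\eta\ell$. With the levels in (b), the inequalities $F\leq K_1S$ and $\|z\|\leq K_5S$ hold together with conditional probability at least $1-\alpha$. By \eqref{eq:basic} and \eqref{eq:R} they imply coverage. $\blacksquare$

\medskip

\textbf{Proof of Theorem \ref{th:suff}:} We may restrict attention to $x_0\neq0$. Call an event negligible if the supremum over $x_0,\beta,\sigma$ of its conditional probability given $X$ tends to zero in probability. Put
\[
b_n=p\sqrt{\lambda_n/n}.
\]
By \eqref{eq:R} and Conditions \ref{cond:sel} and \ref{cond:X}, the events $\{R_{\hat M}>\epsilon_n\}$ and $\{2\eta\|z\|>\epsilon_n\}$ are negligible whenever $\epsilon_n/b_n\to\infty$. In the four parts we can choose such an $\epsilon_n$ of smaller order than $p^{-1/4}$, $(\log p)^{-1/2}$, $1$ and $\sqrt p$, respectively. By \eqref{eq:basic}, $CI(K)$ covers the target if $F+R_{\hat M}\leq KS$.

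Part (a) now follows from \eqref{eq:shift}. For bounded $p$ the four rate conditions coincide, and (a) implies the other parts. Arguing along subsequences, we may therefore assume $p\to\infty$ in what follows.

(b) Choose $\Gamma$ diagonal. By Lemma \ref{lem:det}, $|F-F^\star|\leq\epsilon_n$ outside a negligible event. Conditioning on $S$, we obtain
\[
\Pr(K_1S-\epsilon_n<F\leq K_1S\,|\,X)\leq\sup_{a\neq0,\,t}\Pr(t<F^\star\leq t+3\epsilon_n)+o_p(1),
\]
uniformly in $x_0$. The right-hand side tends to zero in probability by Lemma \ref{lem:orth}.

(c) The constant $K_1$ is at least the $(1-\alpha/2)$-quantile of Student's distribution, and hence at least $\Phi^{-1}(1-\alpha/2)>0$. The variable $1/S$ is bounded in probability uniformly in $r$. So $\{R_{\hat M}>\delta K_1S\}$ is negligible, which suffices.

(d) The variable $B_p$ is stochastically smaller than a $Beta(1,(p-1)/2)$ variable. A union bound therefore gives
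\[
\Pr(F>0.9\|z\|\,|\,X)\leq2^p\,0.19^{(p-1)/2}\to0.
\]
Hence $F+R_{\hat M}\leq\|z\|$ outside a negligible event. Since $\Pr(\|z\|\leq K_5S)=1-\alpha$, the interval $CI(K_5)$ is asymptotically valid.

Next, $\Pr(B_p>1/4)=(3/4)^{p/2+o(p)}$, so $2^{p-1}\Pr(B_p>1/4)\geq1$ for large $p$. If $M$ is not the full model, \eqref{eq:psi} then shows that $\psi_M(t)=1$ for $0\leq t\leq1/2$. Thus $\Pr(\|z\|/S\geq2K_3)\leq\alpha$, that is, $K_3\geq K_5/2$. It follows that $(1+\delta)K_3\geq K_1+\delta K_5/2$. Moreover,
\[
1-\alpha\leq\Pr(\|z\|\leq\sqrt p/2)+\Pr(K_5S\geq\sqrt p/2)\leq o(1)+4K_5^2/p,
\]
so $K_5/\sqrt p$ is bounded away from zero. Hence $\{R_{\hat M}>\delta K_5S/2\}$ is negligible. For the full model we have $R_M=0$ and $K_3\geq K_1$. This proves the claim for $(1+\delta)K_3$, and therefore for $(1+\delta)K_4$. $\blacksquare$

\medskip

\textbf{Proof of Remark \ref{rem:fixed}(ii):} As in BLP, let $S^*$ be independent of everything else and distributed as $(\chi^2_{r^*}/r^*)^{1/2}$. There is a sequence $\zeta_n=o(p^{-1/2})$ for which $\{\tilde\sigma/\sigma<(1-\zeta_n)S^*\}$ is negligible. The laws of $z$ and $z/(1-\zeta_n)$ are at total variation distance $O(\zeta_n\sqrt p)=o(1)$. With $\epsilon_n$ as in part (a), we get
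\[
\Pr(F+\epsilon_n\leq(1-\zeta_n)K_1S^*\,|\,X)\geq\Pr(F+2\epsilon_n\leq K_1S^*\,|\,X)-o(1),
\]
and \eqref{eq:shift} applies with $S^*$ in place of $S$. $\blacksquare$

\section{Appendix: Proofs for Section \ref{sec:nec}}\label{app:nec}

We first construct a design for which $F^\star$ is concentrated as strongly as Lemma \ref{lem:dens} allows. The scaling, with $e^{ck}$ directions in dimension about $k^2$, is that of \cite{Nazarov}.

\begin{lem}\label{lem:code}
For every $\gamma\in(0,1)$ there is a $C<\infty$ with the following property. For all large $k$ and $q=k(k+1)$, there are an invertible $q\times q$ matrix $\Gamma$, a vector $a\in\mathbb R^q$ and a number $0<t\leq\sqrt k$ such that the corresponding $F^\star$ satisfies
\[
\Pr\big(t-C/\sqrt k\leq F^\star\leq t\big)\geq1-\gamma.
\]
\end{lem}

\textbf{Proof:} Index the coordinates by the cells $(i,j)$ of an array with rows $i=0,\dots,k$ and columns $j=1,\dots,k$. A transversal is a set $T$ with exactly one cell in each row. Let $g_T=\boldsymbol 1_T/\sqrt{k+1}$ be its normalized indicator vector. Fix $c\in(0,1/4)$ so small that $y=e^{3c}$ satisfies $8(ye^{y-1}-1)\leq\gamma/4$.

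\emph{Step 1: a family of transversals defined by one linear equation.} Let $m=\lceil k^ke^{-ck}\rceil$ and $\nu=k^k/m\sim e^{ck}$. For $i\geq1$, let the $h_{ij}$ be independent and uniform on $\{0,\dots,m-1\}$. Put $h_{0j}=-(j-1)m$. Let $\mathcal T$ be the set of transversals with $h'\boldsymbol 1_T=0$, and let $N=|\mathcal T|$.

The members of $\mathcal T$ correspond one-to-one to the maps $f:\{1,\dots,k\}\to\{1,\dots,k\}$ for which $m$ divides $\sum_{i\geq1}h_{i,f(i)}$; the cell in row $0$ records the quotient. These $k^k$ events have probability $1/m$. They are pairwise independent, because each of two different sums contains a term that is absent from the other. By Chebyshev's inequality, $\nu/2\leq N\leq2\nu$ with probability tending to one. With probability at least $1-k^3/m\to1$, the $h_{ij}$ are distinct within each row. Finally, $|T\cap T'|$ exceeds the number of agreements of the corresponding maps by at most one, so
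\[
\mathbb E\sum_{T\neq T'\in\mathcal T}\big(y^{|T\cap T'|}-1\big)\leq\nu^2\Big[y\Big(1+\frac{y-1}k\Big)^k-1\Big]\leq\nu^2(ye^{y-1}-1).
\]
By Markov's inequality we can thus fix an $h$ whose entries are distinct within each row and for which
\begin{equation}\label{eq:pairs}
\nu/2\leq N\leq2\nu,\qquad\sum_{T\neq T'\in\mathcal T}\big(y^{|T\cap T'|}-1\big)\leq\gamma N^2/4.
\end{equation}

\emph{Step 2: the maximum over this family.} Let $\Lambda=4/\gamma$, and define $t_0$ by $2(1-\Phi(t_0))=\pi_0:=\Lambda/N$. Then $t_0\sim\sqrt{2ck}$. Let $Z$ be the number of $T\in\mathcal T$ with $|g_T'z|>t_0$, so that $\mathbb EZ=\Lambda$.

By Gaussian hypercontractivity \citep{Nelson}, two jointly normal standard variables with correlation $\rho\in[0,1]$ both fall in a given set of probability $\pi_0$ with probability at most $\pi_0^{2/(1+\rho)}\leq\pi_0^{2-2\rho}$. For $\rho=g_T'g_{T'}=|T\cap T'|/(k+1)$ and large $k$, we have $\pi_0^{-2\rho}\leq N^{2\rho}\leq y^{|T\cap T'|}$. Hence \eqref{eq:pairs} gives $\operatorname{Var}Z\leq\Lambda+\gamma\Lambda^2/4$, and Chebyshev's inequality yields
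\begin{equation}\label{eq:low}
\Pr\Big(\max_{T\in\mathcal T}|g_T'z|\leq t_0\Big)\leq\gamma/2.
\end{equation}
For $x\geq0$ we have $1-\Phi(t_0+x)\leq e^{-t_0x}(1-\Phi(t_0))$. So any set $\mathcal U$ of $N+2$ unit vectors satisfies
\begin{equation}\label{eq:up}
\Pr\Big(\max_{u\in\mathcal U}|u'z|>t_0+x\Big)\leq2\Lambda e^{-t_0x}=\gamma/4\qquad\text{for } x=\log(8\Lambda/\gamma)/t_0.
\end{equation}

\emph{Step 3: the design.} Let $w_0$ be the unit vector proportional to the array with entries $-k$ in row $0$ and $1$ elsewhere. Consider the subspaces
\[
\mathbb R^q=L_0\supset L_1\supset L_2\supset L_3\supset L_4=\{0\},
\]
where $L_1=w_0^\perp$, $L_2$ consists of the arrays whose row sums are all equal, and $L_3=L_2\cap h^\perp$. The difference of two standard basis vectors from the same row lies in $L_2\setminus L_3$, because the $h_{ij}$ are distinct within rows. Let $E_i$ be the projection on $L_i\cap L_{i+1}^\perp$. The range of $E_0$ is spanned by $w_0$, and that of $E_2$ is spanned by a unit vector $w_2$. For $\varepsilon,\zeta>0$ put
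\[
\Gamma=E_0+\varepsilon E_1+\varepsilon^2E_2+\varepsilon^3E_3,\qquad a=w_2+\zeta E_3\boldsymbol 1+\zeta^2w_0,
\]
where $\boldsymbol 1$ is the vector of ones. For $v\in L_i$ we have $\varepsilon^{-i}\Gamma v\to E_iv$ as $\varepsilon\to0$. Apply this to a basis of $\mathbb R^M$ adapted to the chain $\mathbb R^M\cap L_i$. The limits are linearly independent, so $V_M=\Gamma\mathbb R^M$ converges to the orthogonal sum
\[
V_M^0=\bigoplus_{i=0}^3E_i(\mathbb R^M\cap L_i).
\]
Let $M\neq\varnothing$. Since $w_0$ has no zero entry, $w_0\in V_M^0$. There are three cases for the projection of $a$ on $V_M^0$.

(i) If $\mathbb R^M\cap L_2\not\subseteq L_3$, then $w_2\in V_M^0$, and the projection is $w_2+O(\zeta)$. This case includes every $M$ with two cells in one row, and every transversal outside $\mathcal T$.

(ii) If $M$ has at most one cell in each row and misses some row, then $\mathbb R^M\cap L_2=\{0\}$, and the projection is $\zeta^2w_0$.

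(iii) If $M\in\mathcal T$, then $\mathbb R^M\cap L_2$ is spanned by $\boldsymbol 1_M\in L_3$, and the projection is $\zeta\boldsymbol 1_M+\zeta^2w_0$.

These cases are exhaustive. Choose first $\zeta$ and then $\varepsilon$ small enough. Then each $u_M$ is within $k^{-2}$ of $w_2$, $w_0$ or $g_M$, respectively. For large $k$ we have $\|z\|\leq2k$ with probability at least $1-\gamma/4$. On that event, with $\mathcal U=\{g_T:T\in\mathcal T\}\cup\{w_0,w_2\}$,
\[
\max_{T\in\mathcal T}|g_T'z|-2/k\leq F^\star\leq\max_{u\in\mathcal U}|u'z|+2/k.
\]
Together with \eqref{eq:low} and \eqref{eq:up}, this proves the lemma with $t=t_0+x+2/k$. $\blacksquare$

\medskip

\textbf{Proof of Theorem \ref{th:nec}:} We pass to a subsequence along which the relevant ratio to $n$ is bounded away from zero, and along which $p$ is constant or tends to infinity. Let $\sigma=1$. For the vector $x_0$ chosen below, let $\hat M$ maximize $|\bar s_M'Y|$ among the models with $D_M^2\leq B\lambda_np\,\hat\sigma^2$. Call these models admissible; the full model always is. In all cases the target will be zero in every model. The interval $CI(K)$ then misses the target if $|\bar s_{\hat M}'Y|>K\hat\sigma$.

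If $p$ is constant, then $\lambda_n/n$ is bounded away from zero. Take $\Sigma=I_p$, $x_0=e_1$ and $\beta=Le_2$. We have $\bar s_{\{1\}}'Y\sim N(0,1+L^2)$, while $(1+\delta)K_5\hat\sigma$ converges in probability to a constant that does not depend on $L$. For $B=B(L)$ large, all models are admissible with probability tending to one. A large $L$ thus gives the claim.

From now on let $p\to\infty$. The constants $c,C>0$ below depend only on $\limsup p/n$. By \eqref{eq:DS} and the bound preceding it, with probability tending to one
\begin{equation}\label{eq:good}
cnI_p\preceq G'G\preceq CnI_p,\qquad\eta\leq C\sqrt{p/n},\qquad\|z\|\leq2\sqrt p.
\end{equation}
Let $1\leq q\leq p/2$, let $\Gamma_0$ be an invertible $q\times q$ matrix, and let $0\neq a_0\in\mathbb R^q$. For a large constant $L$ put
\[
\Gamma=\begin{pmatrix}\Gamma_0&0\\0&I_{p-q}\end{pmatrix},\qquad a=\begin{pmatrix}a_0\\0\end{pmatrix},\qquad\beta=\theta=\begin{pmatrix}0\\ \tau\boldsymbol 1\end{pmatrix},\qquad\tau=L\sqrt{\lambda_n/n}.
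\]
Then $a'\Pi_M\theta=0$ for all $M$. Also $u_M$ depends only on $M\cap\{1,\dots,q\}$, so $F^\star$ is the maximum belonging to $(\Gamma_0,a_0)$. Under \eqref{eq:good} we have $D_M\leq\|P_XY\|\leq(CL+2)\sqrt{\lambda_np}$. With $B=2(CL+2)^2$, all models are therefore admissible with probability tending to one. Recall that $b_n=p\sqrt{\lambda_n/n}\geq p/\sqrt n$.

\emph{Step 1: a lower bound for the selected statistic.} We show that, with probability tending to one,
\begin{equation}\label{eq:gain}
|\bar s_{\hat M}'Y|\geq F^\star+(cL-C)b_n.
\end{equation}
Choose $M_0\subseteq\{1,\dots,q\}$ and a sign $\varsigma$, both as functions of $z$, such that $F^\star=\varsigma u_{M_0}'z$. Let $s=\varsigma\bar s_{M_0}$, which is almost surely a unit vector. Let $W$ consist of the last $p-q$ columns of $X$, indexed by $j=q+1,\dots,p$. Condition on $z$ and on the first $q$ columns of $X$. Then $W$ still has independent standard normal entries. Hence $\xi=W's$ is standard normal and independent of $\tilde W=(I_n-P_{M_0})W$. Put
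\[
J=\{j:\xi_j<0\},\qquad M=M_0\cup J,\qquad g=\tilde W[J](\tilde W[J]'\tilde W[J])^{-1}\xi[J].
\]
The vector $s-g$ lies in the column space of $X[M]$. It is orthogonal to the columns of $W[J]$, and it has the same inner products with the columns of $X[M_0]$ as $s$. Since $x_0[J]=0$ and $s'g=0$, it follows that
\[
\varsigma\bar s_M=(s-g)/\sqrt{1+\|g\|^2}.
\]
Every vector $\tilde Wv$ has the form $G(v_0',v')'$ for some $v_0\in\mathbb R^q$. So \eqref{eq:good} implies $\tilde W'\tilde W\succeq cnI_{p-q}$, and $\|g\|^2\leq\|\xi\|^2/(cn)\leq C$ with probability tending to one. Furthermore,
\[
(s-g)'W\boldsymbol 1=\sum_j\max(\xi_j,0)-\sum_{j\notin J}g'\tilde W_j.
\]
The first sum exceeds $p/6$ with probability tending to one. Conditionally also on $\xi$ and $\tilde W[J]$, the second sum is centered normal with variance at most $p\|g\|^2$, so it is $O_p(\sqrt p)$. Thus $\varsigma\bar s_M'X\beta\geq c\tau p=cLb_n$ with probability tending to one. Finally, $u_M=u_{M_0}$, so Lemma \ref{lem:det} and \eqref{eq:good} give $\varsigma\bar s_M'U\geq F^\star-2\eta\|z\|\geq F^\star-Cb_n$. This proves \eqref{eq:gain}.

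\emph{Step 2: an upper bound for $K_1$.} Let $\gamma=\min(\epsilon,\alpha/2)$. Suppose that $0<t_n\leq\sqrt p$ and $w_n$ satisfy
\begin{equation}\label{eq:window}
\Pr(t_n-w_n\leq F^\star\leq t_n)\geq1-\gamma.
\end{equation}
Put $\omega_n=p^{1/4}/\sqrt n$. Then $|S-1|\leq\omega_n$ with probability tending to one. By Lemma \ref{lem:det}, for large $n$ and every $X$, the inequality $F/S\leq(t_n+4\eta\sqrt p)/(1-\omega_n)$ has conditional probability at least $1-\alpha$. Its right-hand side is therefore an upper bound for $K_1$. Since $t_n\omega_n\leq b_n$, we obtain, with probability tending to one,
\begin{equation}\label{eq:K1}
K_1\hat\sigma\leq t_n+Cb_n.
\end{equation}

\emph{Step 3: the four parts.} For (a), $b_np^{1/4}$ is bounded away from zero. Take $(\Gamma_0,a_0)$ from Lemma \ref{lem:code} with $k=\lfloor\sqrt p/2\rfloor$. Then \eqref{eq:window} holds with $w_n=O(p^{-1/4})$.

For (b), $b_n\sqrt{\log p}$ is bounded away from zero. Take $q=\lfloor p/2\rfloor$, $\Gamma_0=I_q$ and $a_0=(\zeta,\zeta^2,\dots,\zeta^q)'$. For $\zeta$ small enough, $u_M$ is within $1/p$ of $e_{\min M}$ for all non-empty $M\subseteq\{1,\dots,q\}$. Then $F^\star$ is within $\|z\|/p$ of $\max_{j\leq q}|z_j|$. By the Gumbel limit theorem for normal maxima, \eqref{eq:window} holds with $w_n=O((\log p)^{-1/2})$.

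In both cases $w_n=O(b_n)$. If $L$ is large, then \eqref{eq:gain}, \eqref{eq:window} and \eqref{eq:K1} show that $|\bar s_{\hat M}'Y|>K_1\hat\sigma$ with probability at least $1-\gamma-o(1)$.

For (c) and (d), take $q=1$ and $\Gamma_0=a_0=1$. Then $F^\star=|z_1|$, and \eqref{eq:window} holds with a constant $t_n=w_n$. In (c), $b_n$ is bounded away from zero, and we use \eqref{eq:K1}. In (d), $b_n/\sqrt p$ is bounded away from zero, and $K_5\hat\sigma\leq2\sqrt p$ with probability tending to one. In either case $K\hat\sigma\leq C'b_n$ with probability tending to one, where $C'$ does not depend on $L$. For large $L$, \eqref{eq:gain} shows that the coverage probability tends to zero. $\blacksquare$

\medskip

\textbf{Proof of Remark \ref{rem:nec}(ii):} Use the last construction with $\lambda_n=n$ and $L$ large. By \eqref{eq:gain}, $|\bar s_{\hat M}'Y|\geq p$ with probability tending to one. On the other hand, $D_{\hat M}=O_p(\sqrt{np})$, and the constants $K_1$ and $K_5$ are $O(\sqrt p)$. Hence $K^+\hat\sigma=o_p(p)$. $\blacksquare$

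\medskip

\textbf{Proof of Proposition \ref{prop:aic}:} Sufficiency follows from Remark \ref{rem:ex}(i) and Theorem \ref{th:suff}(c).

For necessity let $\sigma=1$, let $G$ be a standard Gaussian matrix with columns $G_j$, and let $X=G\Gamma$ with $\Gamma_{ij}=(\varepsilon j)^{i-1}$. If $|M|=k$, the first $k$ rows of $(j^{i-1})_{i\leq p,\,j\in M}$ form an invertible Vandermonde matrix. Hence $V_M$ converges to the span of $e_1,\dots,e_k$ as $\varepsilon\to0$.

Put $\xi_j=G_1'G_j/\|G_1\|$ and $\tau=\sqrt{\lambda_n/n}/10$. Let $\theta_1=1$, let $\theta_j=\tau\operatorname{sign}(\xi_j)$ for $j>3p/4$, and let $\theta_j=0$ otherwise. Take $\beta=\Gamma^{-1}\theta$ and $x_0=X'G_1$, both of which are functions of $X$. Then $Y=G\theta+U$ and $\hat\sigma$ do not depend on $\varepsilon$.

Fix $n$ and let $\varepsilon\to0$. For $M\neq\varnothing$ we have $s_M=P_MG_1\to G_1$. So $K_1$ converges to the Student quantile $q_{r,1-\alpha/2}$. For $1\leq|M|\leq3p/4$,
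\[
\frac{x_0'[M](\hat\beta_M-\beta_M^{(\star)})}{\|s_M\|}\to Z_n:=\frac{G_1'U}{\|G_1\|}+\tau\sum_{j>3p/4}|\xi_j|.
\]
For $|M|=k$ the criterion \eqref{eq:gic} converges to $n\log RSS_k+\lambda_nk$, where $RSS_k$ is the residual sum of squares from regressing $Y$ on $G_1,\dots,G_k$. Let $\mathcal E_n$ be the event that this limit is strictly smaller at $k=1$ than at $k=0$ and at every $k>3p/4$. On $\mathcal E_n$ we have $1\leq|\hat M|\leq3p/4$ for all small $\varepsilon$. By Fatou's lemma we can therefore choose $\varepsilon=\varepsilon_n$ such that the unconditional coverage probability of $CI((1+\delta)K_1)$ is at most
\begin{equation}\label{eq:aic}
\Pr(\mathcal E_n^c)+\Pr\big(|Z_n|\leq(1+\delta)q_{r,1-\alpha/2}\hat\sigma\big)+1/n.
\end{equation}
This also bounds the expectation of the infimum in \eqref{eq:valid}.

Now let $n\to\infty$. Since $p=o(n)$ and $\lambda_n\geq2$,
\[
\sqrt{RSS_1-RSS_p}\leq\Big\|\sum_{j>1}\theta_jG_j\Big\|+\|P_XU\|\leq\Big(\frac1{20}+\frac1{\sqrt2}+o_p(1)\Big)\sqrt{\lambda_np}.
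\]
Also $RSS_p/n\to1$ in probability. With probability tending to one, all $k>3p/4$ thus satisfy
\[
n\log(RSS_1/RSS_k)\leq n(RSS_1-RSS_p)/RSS_p\leq0.7\lambda_np<\lambda_n(k-1).
\]
Furthermore, $RSS_0/n\to2$ and $RSS_1/n\to1$ in probability, while $\lambda_n=o(n)$. Hence $\Pr(\mathcal E_n)\to1$.

The first term of $Z_n$ is standard normal and independent of the second. The second exceeds $b_n/60$ with probability tending to one. If $b_n\geq b>0$ along a subsequence, the limit superior of \eqref{eq:aic} along it is at most
\[
\Pr\big(|N(0,1)+b/60|\leq(1+\delta)\Phi^{-1}(1-\alpha/2)\big),
\]
which is less than $1-\alpha$ for small $\delta>0$. If $b_n\to\infty$, then \eqref{eq:aic} tends to zero for every $\delta$. $\blacksquare$

\end{document}
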